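\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{remark}{{\sc Remark}}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\par\vspace{10pt}}
\newcommand{\Y}{\mathcal{Y}}

\title{{\Large\bf Selling two complementary goods:\\ the optimal mechanism under concave revenue}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent uses two divisible goods in a fixed ratio, and privately knows both this ratio and her value. Malik and Paramahamsa found the revenue-maximizing mechanism when revenue curves are concave and the monopoly price either falls or rises slowly with the ratio. We solve the problem under concavity alone. The optimal mechanism is essentially unique. It is a tariff given by a min--max formula in pooled monopoly prices, adjusted by the least multiplier that makes the formula monotone. If the monopoly price rises with the ratio, however fast, the multiplier is zero and the solution is in closed form. We also give necessary and sufficient conditions for a posted price, and for a ratio-dependent posted price, to be optimal. These conditions extend to any number of goods.
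\end{abstract}

\section{Introduction}

A cloud provider rents processors together with memory, and a chemical supplier sells a resin together with its hardener. Each customer needs the two inputs in her own proportion and has no use for a surplus of either. The seller observes neither the proportion nor what the combination is worth.

\citet{MP} model this as a screening problem with a private value $v$ and a private ratio $k$. Their two main theorems assume that, given $k$, revenue is strictly concave in the price ({\sc Condition A}). If the monopoly price given $k$ is decreasing in $k$, a posted price is optimal. If it is increasing, but at most proportionally to $k$, a ratio-dependent posted price is optimal. They leave open what is optimal for other distributions.

The difficulty is that the ratio can be misreported in both directions. An agent can buy a larger bundle and discard the excess, or buy a smaller one and operate at a lower scale. In the two solved cases the second deviation can be ignored. In general both matter.

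We solve the problem for every distribution that satisfies {\sc Condition A}. Theorem \ref{th:main} expresses the optimal price of each quantity by one formula. The formula handles all understatements of the ratio exactly. Overstatements are handled by a multiplier that depends on $k$ alone, namely the least one for which the resulting prices are nondecreasing. Theorem \ref{th:closed} shows that this multiplier is zero whenever the monopoly price is nondecreasing in $k$. This removes the growth restriction from the second theorem of \citet{MP}. The optimal tariff can then be neither concave nor convex, and it can lead a positive mass of types to operate below full scale. Theorem \ref{th:simple} replaces the sufficient conditions of both earlier theorems by necessary and sufficient ones. For instance, a posted price is optimal exactly when learning that the ratio exceeds a threshold never raises the monopoly price.

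We also extend the last result to several complements, and show that it fails if concavity is replaced by Myerson's regularity.

\subsection{Related Literature}

Apart from \citet{MP}, the closest work is \citet{DHP}. Their buyer has a private value per unit and one of finitely many private demands, which correspond to our $v/k$ and $k$. When revenue curves are concave on a common range of unit values, they prove that a deterministic price curve is optimal and that revenue is concave in the prices. Optimal prices can therefore be found by convex programming. The idea that concavity makes tariffs optimal is theirs. They describe the prices in detail for two demands, and report that they could not construct optimal dual solutions in general. Our contributions are the formula for the prices and the dual, with a continuum of ratios, and the exact tests for simple mechanisms.

\citet{MV} and \citet{FGKK} solve related problems in which the second coordinate can be misreported in only one direction. Our relaxed program is of this kind, and its dual is in the spirit of the latter paper. For single-minded buyers with concave revenue curves, \citet{FGKK} and \citet{DGSSW} show that the best monotone prices are optimal. The sufficiency half of Theorem \ref{th:simple} is the analogous statement here; its new content is necessity. \citet{HH} give a sufficient condition for pure bundling that needs no concavity. In this model it holds when $k$ is stochastically decreasing in $v$.

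Several of our tools are borrowed. Optimal transport is used to certify mechanisms by \citet{DDT} for additive values, and by \citet{Zhong} for values with complementarities. Pricing each marginal unit separately follows \citet{Wilson}. Ironing is due to \citet{Myerson}, and was extended by \citet{NS}, \citet{Toikka} and \citet{Augias}. Min--max formulas are classical in isotonic regression \citep{BBBB}. The lattice argument for the least multiplier follows \citet{Topkis}.

\section{The model}

We use the model of \citet{MP}. The seller holds one unit of each of two divisible goods and has no costs. The agent has type $(v,k)\in V\times K$, where $V=[0,1]$ and $K=(0,1]$. If she receives $a_1,a_2\in[0,1]$ units of \textsc{good}$_1$ and \textsc{good}$_2$ and pays $t$, her utility is
\[
v\min\{a_1/k,\ a_2\}-t .
\]
Types have distribution $G$ with density $g$, and $g_k$ is the marginal density of the ratio. Throughout, $g$ is bounded, Borel, continuous in $v$, and positive for $v>0$. It need not be continuous in $k$.

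With the virtual value $\phi(v,k)=v-\frac{1-G(v|k)}{g(v|k)}$, define
\[
R(v,k):=v\int_v^1g(t,k)\,dt,\qquad h(v,k):=-\partial_vR(v,k)=\phi(v,k)g(v,k).
\]
Then $h(0,k)=-g_k(k)$, $h(1,k)=g(1,k)$ and $\int_0^1h(v,k)\,dv=0$. We set $h(v,k)=h(1,k)$ for $v>1$ and $h(v,k)=h(0,k)$ for $v<0$.

\section{Optimal Mechanism}

A mechanism $(f,p)$ measurably assigns quantities $f=(f_1,f_2)$ and a payment $p$ to each report. It is {\bf incentive compatible (IC)} if truthful reporting is best for every type. It is {\bf individually rational (IR)} if truthful reporting gives nonnegative utility. It is {\bf optimal} if it maximizes $\Pi:=\int p\,dG$ among IC and IR mechanisms. We write $u(v,k)$ for the utility from truthful reporting, and $\hat f(v,k):=\min\{f_1(v,k)/k,f_2(v,k)\}$ for the {\it usable quantity}.

\subsection{Simple Mechanisms and Tariffs}

Let $\tau(k,j):=\min\{j/k,1\}$. This is the usable quantity that the bundle $(j,1)$ gives to an agent with ratio $k$.

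\begin{defn}\label{def:simple}
A {\sc ratio-dependent posted price} is a function $\rho:K\to[0,1]$ such that $\rho(j)\ge\tau(k,j)\rho(k)$ for all $j,k\in K$. Type $(v,k)$ receives the outcome $(k,1,\rho(k))$ if $v>\rho(k)$, and $(0,0,0)$ otherwise. It is a {\sc posted price} if $\rho$ is constant.
\end{defn}

The inequality says that $\rho(k)$ is nondecreasing and $\rho(k)/k$ is nonincreasing, as in \citet{MP}. These {\it simple} mechanisms are IC and IR because
\begin{equation}\label{eq:simpleIC}
v\tau(k,j)-\rho(j)\le\tau(k,j)\big(v-\rho(k)\big).
\end{equation}

\begin{defn}
A {\sc tariff} is a nondecreasing function $P:[0,1]\to[0,1]$ that is continuous on $(0,1]$ and has $P(0)=0$. Type $(v,k)$ receives $(j,1,P(j))$, where $j$ is the largest maximizer of $vj/k-P(j)$ over $[0,k]$.
\end{defn}

A tariff is IC and IR, since no quantity above $k$ is better than $k$.

\subsection{Main Results}

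\begin{defn}
$G$ satisfies {\sc Condition A} if $R(\cdot,k)$ is strictly concave on $[0,1]$ for every $k$. Equivalently, $h(\cdot,k)$ is strictly increasing on $[0,1]$.
\end{defn}

We assume {\sc Condition A} everywhere except in Section \ref{sec:A}. The zero of $h(\cdot,k)$ is the monopoly price given $k$, denoted $\phi_k^{-1}(0)$.

\begin{defn}
A {\bf multiplier} is a Lipschitz function $\lambda:[0,1]\to[0,\infty)$ with $\lambda(0)=\lambda(1)=0$ and $\lambda'(k)\ge-g(1,k)$ almost everywhere.
\end{defn}

Given a multiplier, put $h_\lambda(v,k):=h(v,k)+\lambda'(k)$. For $0<a<b\le1$ let
\[
m_\lambda(a,b):=\min\Big\{w\ge0:\int_a^bh_\lambda(wk,k)\,dk\ge0\Big\},\qquad
s_\lambda(a):=\sup_{a<b\le1}m_\lambda(a,b).
\]
The integral is continuous and nondecreasing in $w$, and it is nonnegative at $w=1/a$. So both numbers lie in $[0,1/a]$.

To interpret them, note that $v/k$ is the agent's value for a marginal unit of \textsc{good}$_1$. For $wb\le1$, the derivative of $w\Pr(v/k>w,\ a\le k\le b)$ in $w$ is $-\int_a^bh(wk,k)\,dk$. Thus $m_0(a,b)$ plays the role of the monopoly price of one marginal unit when the ratios in $[a,b]$ are pooled. Define
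\begin{equation}\label{eq:P}
P_\lambda(k):=\int_0^k\ \inf_{x\le a\le k}\ \sup_{a<b\le1}m_\lambda(a,b)\ dx,\qquad 0<k<1 .
\end{equation}
Finally, for $w\ge0$ and $x\in[0,1]$, let
\[
\Lambda_\lambda(w,x):=\max_{x\le b\le1}\Big(-\int_x^bh_\lambda(wk,k)\,dk\Big),\qquad
D(\lambda):=\int_0^1\!\!\int_0^\infty\Lambda_\lambda(w,x)\,dw\,dx .
\]

\begin{theorem}\label{th:main}
Let $G$ satisfy {\sc Condition A}.
\begin{enumerate}
\item[(1)] Among the multipliers $\lambda$ for which $P_\lambda$ is nondecreasing, there is a pointwise least one, $\lambda^*$. It is the only multiplier for which $P_\lambda$ is nondecreasing and is constant on every interval where $\lambda>0$.
\item[(2)] The function $P_{\lambda^*}$, extended by $0$ at $0$ and by continuity at $1$, is an optimal tariff. Every optimal mechanism gives almost every type the same usable quantity and payment as this tariff.
\item[(3)] The optimal revenue is $D(\lambda^*)=\min_\lambda D(\lambda)$.
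\end{enumerate}
\end{theorem}

Part (1) parallels Myerson's ironing, in which the least concave majorant is the smallest correction that restores monotonicity. In particular, $P_0$ is optimal whenever it is nondecreasing. The next theorem gives a condition on the primitives for this.

\begin{theorem}\label{th:closed}
Let $G$ satisfy {\sc Condition A}, and let $\phi_k^{-1}(0)$ be nondecreasing in $k$. Then $\lambda^*=0$, and the optimal tariff is
\[
P(k)=\int_0^k\ \inf_{x\le a\le k}\ \sup_{a<b\le1}m_0(a,b)\ dx,\qquad 0<k<1 .
\]
\end{theorem}

If in addition $\phi_k^{-1}(0)/k$ is nonincreasing, then $s_0(a)=\phi_a^{-1}(0)/a$ and $P(k)=\phi_k^{-1}(0)$. This special case is Theorem 2 of \citet{MP}. The following example shows what happens outside it.

\begin{example}\label{ex:closed}\normalfont
Let $g(v,k)=\frac45$ for $k\le\frac12$, and $g(v,k)=\frac45\big(1+16(v-\frac34)^+\big)$ for $k>\frac12$. {\sc Condition A} holds, and the monopoly price jumps from $\frac12$ to $\frac34$ at $k=\frac12$. The function
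\[
\chi(w):=\frac{2+\sqrt{4w-5}}{4w}
\]
increases from $\frac25$ to $\frac12$ on $[\frac54,\frac32]$. The optimal tariff, computed in Appendix \ref{app:ex}, is
\[
P(k)=\begin{cases}
\frac12 & 0<k\le\frac25,\\[2pt]
\frac12+\int_{2/5}^k\chi^{-1}(x)\,dx & \frac25\le k\le\frac12,\\[4pt]
\frac34-\int_{5/4}^{3/(4k)}\chi(w)\,dw & \frac12\le k\le\frac35,\\[4pt]
\frac34 & \frac35\le k\le1 .
\end{cases}
\]
It is strictly convex on the second interval and strictly concave on the third. A type with $v<\frac34$, $\frac54<\frac vk<\frac32$ and $k>\chi(v/k)$ buys only $\chi(v/k)$ units of \textsc{good}$_1$.
\end{example}

We now turn to simple mechanisms. For $0\le a<b\le1$, let $r(a,b)$ be the zero of $v\mapsto\int_a^bh(v,k)\,dk$. This is the monopoly price of the whole bundle given that $k\in[a,b]$. The {\it ironed monopoly price} is
\[
\bar\rho(k):=\sup_{0\le a<k}\ \inf_{k\le b\le1}r(a,b).
\]

\begin{theorem}\label{th:simple}
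Let $G$ satisfy {\sc Condition A}.
\begin{enumerate}
\item[(1)] Some {\sc ratio-dependent posted price} is optimal if and only if $\bar\rho(k)/k$ is nonincreasing. The price is then $\bar\rho$.
\item[(2)] Some {\sc posted price} is optimal if and only if $r(x,1)\le r(0,1)$ for all $x\in(0,1)$. The price is then $r(0,1)$.
\end{enumerate}
\end{theorem}

Neither test requires $\phi_k^{-1}(0)$ to be monotone. If it is decreasing, then $r(x,1)\le r(0,x)$ and $r(0,1)$ lies between these two numbers. So part (2) contains Theorem 1 of \citet{MP}.

\subsection{Optimal Program}

We work with the unit value $w=v/k$. Let $\Y$ be the set of measurable functions $y$ on $[0,\infty)\times(0,1)$ such that
\begin{align}
&y(\cdot,k)\text{ is nondecreasing},\quad 0\le y(w,k)\le k,\quad y(w,k)=k\text{ for }w>1/k,\tag{C1}\\
&U_y(w,k):=\int_0^wy(t,k)\,dt\ \text{ is nondecreasing in }k.\tag{C2}
\end{align}
For $y\in\Y$ and a multiplier $\lambda$, define
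\[
T_y(k):=\int_0^\infty\big(k-y(w,k)\big)dw,\qquad
L_\lambda(y):=-\int_0^1\!\!\int_0^\infty h_\lambda(wk,k)\big(k-y(w,k)\big)dw\,dk .
\]
Note that $0\le T_y\le1$. If $T_y$ is nondecreasing, integration by parts gives
\begin{equation}\label{eq:parts}
L_\lambda(y)=L_0(y)-\int_0^1\lambda'\,T_y\,dk=L_0(y)+\int_{(0,1)}\lambda\,dT_y\ \ge\ L_0(y).
\end{equation}
Our first lemma restates the necessary conditions of \citet[Proposition 3]{MP} in these terms. Proofs not given in the text are in Appendix \ref{app}.

\begin{lemma}\label{lem:ic}
In an IC and IR mechanism, $u(0,k)$ equals a constant $u_0\ge0$. Put $y(w,k)=k\hat f(wk,k)$ for $w\le1/k$, and $y(w,k)=k$ otherwise. Then $y\in\Y$, the function $T_y(k)=1-u(1,k)+u_0$ is nondecreasing, and
\[
\Pi=\int_0^1\!\!\int_0^1h\hat f\,dv\,dk-u_0=L_0(y)-u_0 .
\]
\end{lemma}

\subsubsection{The relaxed program}

Condition (C2) prevents understatement of the ratio. We keep it, and replace all constraints against overstatement by the term $\int\lambda\,dT_y$. The resulting program has an explicit solution,
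\[
q_\lambda(w,k):=\max\Big(\{0\}\cup\{a\in(0,k]:s_\lambda(a)\le w\}\Big).
\]

\begin{lemma}\label{lem:relax}
For every multiplier $\lambda$, the function $q_\lambda$ maximizes $L_\lambda$ over $\Y$, and every maximizer equals it almost everywhere. The maximum is $D(\lambda)<\infty$. Moreover $T_{q_\lambda}=P_\lambda$, and $P_\lambda$ is right-continuous.
\end{lemma}

Hence every IC and IR mechanism and every multiplier satisfy
\begin{equation}\label{eq:weak}
\Pi\le L_0(y)\le L_\lambda(y)\le D(\lambda).
\end{equation}

\subsubsection{The relaxation is exact}

Let $\mu$ be the measure on $V\times K$ given by $\mu(dv,dk)=d_vh(v,k)\,dk$. It is nonnegative by {\sc Condition A}. Its $k$-marginal has density $g(1,k)+g_k(k)$. Since $h$ is continuous in $v$, it gives no mass to a graph $\{v=\rho(k)\}$. Let $\nu$ be the measure on quantities $j\in[0,1]$ with a unit atom at $0$ and density $g(1,j)$ on $(0,1]$. Then $\mu$ and $\nu$ have the same finite mass. A {\it coupling} is a measure $\pi$ on triples $(v,k,j)$ with these two marginals.

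Take an IC mechanism with $u_0=0$, and put $T(k)=1-u(1,k)$ and $T(0)=0$. Since $\hat f=\partial_vu$ almost everywhere, integration by parts gives $\Pi=\int g(1,k)u(1,k)\,dk-\int u\,d\mu$. Likewise, $\int v\,d\mu=\int g(1,k)\,dk$. So for every coupling,
\begin{equation}\label{eq:rev}
\Pi=\int\big(v-u(v,k)-T(j)\big)\,d\pi .
\end{equation}
Write $c(v,k;j):=v\tau(k,j)$.

\begin{lemma}\label{lem:ot}
There are a coupling $\pi$, a tariff $P$ with revenue $\Pi(P)$, and a multiplier $\lambda$ such that
\[
D(\lambda)\le\int(v-c)\,d\pi=\Pi(P).
\]
Under this tariff, $u(1,k)=1-P(k)$ and $P(k)>0$ for all $k\in K$.
\end{lemma}

\begin{proof}
We use Kantorovich duality in the following form \citep[Theorem 5.10(iii)]{Villani}. Let $\mu$ and $\nu$ be measures of equal finite mass on Polish spaces, and let $c(\theta;j)$ be bounded and continuous. Then there are a coupling $\pi$ and bounded functions $u,P$ such that
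\[
u(\theta)=\sup_j\big(c(\theta;j)-P(j)\big),\qquad P(j)=\sup_\theta\big(c(\theta;j)-u(\theta)\big),
\]
and $u(\theta)+P(j)=c(\theta;j)$ holds $\pi$-almost everywhere. We apply this with $\theta\in V\times K$, and shift $u$ and $P$ by opposite constants so that $P(0)=0$.

\smallskip\noindent{\it The tariff.} The function $P$ is nondecreasing because $c$ is nondecreasing in $j$. For every $\theta$, $j$ and $k$ we have $c(\theta;j)\ge\tau(k,j)c(\theta;k)$. Since $c\le1$, this gives
\begin{equation}\label{eq:lip}
P(k)-P(j)\le1-\tau(k,j).
\end{equation}
Hence $P\le1$, $P$ is continuous on $(0,1]$, and $u(1,k)=1-P(k)$. So $P$ is a tariff, its utility function is $u$, and $u_0=0$. By \eqref{eq:rev}, $\Pi(P)=\int(v-c)\,d\pi$.

Suppose that $\beta:=\max\{j:P(j)=0\}$ is positive. The best quantities for a type with $v>0$ and $k\le\beta$ lie in $[k,\beta]$. So $\mu(k\le\beta)\le\nu((0,\beta])$. But the left side exceeds the right side by $\int_0^\beta g_k>0$. Hence $P>0$ on $K$.

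\smallskip\noindent{\it The multiplier.} Put $\lambda(x):=\pi(k\le x<j)$. It is nonnegative and vanishes at $0$ and $1$. For $x<b$,
\[
\lambda(b)-\lambda(x)=\pi(x<k\le b<j)-\pi(k\le x<j\le b).
\]
This lies between $-\nu((x,b])$ and $\mu(x<k\le b)$, so $\lambda$ is a multiplier.

By the definitions of $\mu$ and $\nu$,
\[
-\int_x^bh(wk,k)\,dk=\pi(x<k\le b,\ v>wk)-\pi(x<j\le b).
\]
Subtracting $\lambda(b)-\lambda(x)$, we obtain
\begin{align*}
-\int_x^bh_\lambda(wk,k)\,dk
&=\pi(x<k\le b,\ v>wk)-\pi(k>x,\ x<j\le b)-\pi(x<k\le b<j)\\
&\le\pi(x<k\le b,\ v>wk)-\pi(x<k\le b,\ j>x)\\
&\le\pi(j\le x<k,\ v>wk).
\end{align*}
The last expression does not depend on $b$, so it bounds $\Lambda_\lambda(w,x)$. Integrating over $w$ and $x$ gives $D(\lambda)\le\int\frac vk(k-j)^+d\pi=\int(v-c)\,d\pi$.
\end{proof}

Together with \eqref{eq:weak}, the lemma shows that $P$ is optimal and that $\Pi(P)=\min_\lambda D(\lambda)$. Let $y_P\in\Y$ be the function associated with $P$ in Lemma \ref{lem:ic}, so that $T_{y_P}=P$. If $\lambda$ is any minimizer of $D$, then \eqref{eq:weak} holds with equality for $y_P$. By \eqref{eq:parts} and Lemma \ref{lem:relax},
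\begin{equation}\label{eq:cs}
\int_{(0,1)}\lambda\,dP=0\qquad\text{and}\qquad q_\lambda=y_P\ \text{ almost everywhere.}
\end{equation}

\begin{lemma}\label{lem:unique}
Only one multiplier satisfies \eqref{eq:cs}. Hence $D$ has a unique minimizer.
\end{lemma}

\subsubsection{Proof of Theorem \ref{th:main}.}

Let $\lambda^*$ denote the minimizer of $D$. We prove (2) and (3) for this multiplier, and then show that it is the one described in (1).

Part (3) has just been shown. By \eqref{eq:cs}, $P_{\lambda^*}=P$ almost everywhere. Both functions are right-continuous, so they agree on $(0,1)$. Any optimal mechanism gives equality in \eqref{eq:weak} at $\lambda^*$. It therefore has $u_0=0$ and $y=q_{\lambda^*}$ almost everywhere. This determines the usable quantity, and hence the payment $v\hat f(v,k)-\int_0^v\hat f(t,k)\,dt$, for almost every type. This proves (2).

For (1), we know that $P_{\lambda^*}=P$ is nondecreasing. By \eqref{eq:cs}, it is constant on every interval where $\lambda^*>0$. Now let $\lambda$ be any multiplier with $P_\lambda$ nondecreasing. By Lemma \ref{lem:relax} and \eqref{eq:parts}, every multiplier $\eta$ satisfies
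\begin{equation}\label{eq:subgrad}
D(\eta)\ge L_\eta(q_\lambda)=D(\lambda)+\int_{(0,1)}(\eta-\lambda)\,dP_\lambda .
\end{equation}
If $P_\lambda$ is constant on every interval where $\lambda>0$, then $\int\lambda\,dP_\lambda=0$. In that case \eqref{eq:subgrad} shows that $\lambda$ minimizes $D$, so $\lambda=\lambda^*$.

It remains to show that $\lambda^*\le\lambda$ in every case. The pointwise minimum $\lambda\wedge\lambda^*$ and maximum $\lambda\vee\lambda^*$ are multipliers. Write
\[
\Lambda_\lambda(w,x)=\lambda(x)+\max_{b\ge x}\Big(-\int_x^bh(wk,k)\,dk-\lambda(b)\Big).
\]
Any two continuous functions on $[x,1]$ satisfy $\max(F_1\vee F_2)+\max(F_1\wedge F_2)\le\max F_1+\max F_2$. Therefore
\[
D(\lambda\wedge\lambda^*)+D(\lambda\vee\lambda^*)\le D(\lambda)+D(\lambda^*).
\]
By \eqref{eq:subgrad}, $D(\lambda\vee\lambda^*)\ge D(\lambda)$. So $D(\lambda\wedge\lambda^*)\le D(\lambda^*)$, and Lemma \ref{lem:unique} gives $\lambda\wedge\lambda^*=\lambda^*$. \hfill$\blacksquare$

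\subsubsection{Proof of Theorem \ref{th:closed}.}

By Theorem \ref{th:main}, it is enough to show that $P_0$ is nondecreasing. This is the case $\lambda=0$, $\rho(k)=\phi_k^{-1}(0)$ of the next lemma.

\begin{lemma}\label{lem:mono}
Let $\lambda$ be a multiplier. Suppose that $h_\lambda(\rho(k),k)=0$ almost everywhere for some nondecreasing $\rho:K\to[0,1]$. Then $P_\lambda$ is nondecreasing.
\end{lemma}

\begin{proof}
For $a<a'<b$, additivity of the integral gives $m_\lambda(a,b)\le\max\{m_\lambda(a,a'),m_\lambda(a',b)\}$. So every multiplier satisfies
\begin{equation}\label{eq:split}
s_\lambda(a)\le\max\Big\{\sup_{a<b\le a'}m_\lambda(a,b),\ s_\lambda(a')\Big\},\qquad 0<a<a'<1 .
\end{equation}
Under the hypothesis, for almost every $k$, $h_\lambda(wk,k)$ is negative when $wk<\rho(k)$ and nonnegative otherwise. Hence
\[
\rho(a)/b\le m_\lambda(a,b)\le\rho(b)/a .
\]
The lower bound gives $s_\lambda(a')\ge\rho(a')/a'$. The upper bound and \eqref{eq:split} then give
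\[
s_\lambda(a)\le\max\{\rho(a')/a,\ s_\lambda(a')\}\le\frac{a'}{a}\,s_\lambda(a').
\]
So $as_\lambda(a)$ is nondecreasing in $a$. Substituting $x=tk$ and $a=\gamma k$ in \eqref{eq:P},
\[
P_\lambda(k)=\int_0^1\ \inf_{t\le\gamma\le1}\frac{\gamma k\,s_\lambda(\gamma k)}{\gamma}\ dt ,
\]
which is nondecreasing in $k$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:simple}.}\label{sec:simple}

Let $W(\rho):=\int_KR(\rho(k),k)\,dk$. For a simple mechanism this is the revenue. We need a standard fact about ironing.

\begin{lemma}\label{lem:iron}
The function $\bar\rho$ is nondecreasing and left-continuous. Up to null sets, it is the unique maximizer of $W$ among nondecreasing functions $\rho:K\to[0,1]$. Such a function $\rho$ is a maximizer if and only if
\begin{equation}\label{eq:foc}
\int_K\xi(k)\,h(\rho(k),k)\,dk\ge0
\end{equation}
for every bounded nondecreasing $\xi$, with equality for $\xi=\rho$.
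\end{lemma}

\noindent{\it Sufficiency in (1).} In any IC and IR mechanism, $\hat f(\cdot,k)$ takes values in $[0,1]$ and has integral $1-T_y(k)$. Since $h(\cdot,k)$ is increasing,
\[
\int_0^1h\hat f\,dv\le\int_{T_y(k)}^1h\,dv=R(T_y(k),k),
\]
as in \citet[Lemma 3]{MP}. By Lemmas \ref{lem:ic} and \ref{lem:iron}, $\Pi\le W(T_y)\le W(\bar\rho)$. If $\bar\rho(k)/k$ is nonincreasing, then $\bar\rho$ is a ratio-dependent posted price and attains this bound.

\smallskip\noindent{\it Necessity in (1).} Let the ratio-dependent posted price $\rho$ be optimal. Put $\rho(0)=0$, and take $\pi$ from Lemma \ref{lem:ot}. By \eqref{eq:rev} and optimality,
\[
\int\big(v-(v-\rho(k))^+-\rho(j)\big)\,d\pi=\int(v-c)\,d\pi .
\]
By \eqref{eq:simpleIC}, $(v-\rho(k))^++\rho(j)\ge c$ everywhere. So equality holds $\pi$-almost everywhere. Also $v\ne\rho(k)$ holds $\pi$-almost everywhere.

Consider a triple with both properties. If $j=0$, then $v<\rho(k)$. If $j\ne0$, then $\tau(k,j)>0$ and
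\[
(v-\rho(k))^+=v\tau(k,j)-\rho(j)\le\tau(k,j)\big(v-\rho(k)\big).
\]
This forces first $v>\rho(k)$, then $\tau(k,j)=1$, that is, $j\ge k$, and then $\rho(j)=\rho(k)$. Consequently, for bounded nondecreasing $\xi$,
\[
\int_K\xi(k)h(\rho(k),k)\,dk=\int_{\{j\ne0\}}\xi(j)\,d\nu-\int_{\{v>\rho(k)\}}\xi(k)\,d\mu=\int_{\{j\ne0\}}\big(\xi(j)-\xi(k)\big)\,d\pi\ge0,
\]
with equality for $\xi=\rho$. By Lemma \ref{lem:iron}, $\rho=\bar\rho$ almost everywhere. Both functions are left-continuous, so $\rho=\bar\rho$ on $K$. Hence $\bar\rho(k)/k$ is nonincreasing.

\smallskip\noindent{\it Part (2).} By (1) and Lemma \ref{lem:iron}, a constant price $\rho$ is optimal if and only if it satisfies \eqref{eq:foc}. It is enough to test $\xi=\pm1$ and the indicators of the intervals $(x,1]$. The first test says that $\rho=r(0,1)$. The second says that $\rho\ge r(x,1)$. \hfill$\blacksquare$

\begin{remark}\normalfont
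Ordinary ironing bounds the multiplier of Theorem \ref{th:main}. By \eqref{eq:foc}, $\bar\lambda(x):=\int_x^1h(\bar\rho(k),k)\,dk$ is a multiplier. By Lemma \ref{lem:mono}, $P_{\bar\lambda}$ is nondecreasing. Hence $0\le\lambda^*\le\bar\lambda$. So $\lambda^*$ can be positive only inside the intervals on which the monopoly price is ironed.
\end{remark}

\subsubsection{On Condition A}\label{sec:A}

\citet{MP} note that their second theorem needs only that $\phi(\cdot,k)$ is strictly increasing, while their proof of the first uses concavity. The next example shows that the first theorem is false if concavity is replaced by this regularity, or even by increasing hazard rates. So is Theorem \ref{th:simple}(2).

\begin{example}\normalfont
Fix a small $\epsilon>0$. With probabilities $\frac27,\frac17,\frac47$, the ratio is uniform on $(0,\epsilon]$, $(\epsilon,2\epsilon]$, $(2\epsilon,1]$, respectively. In the first two groups, $v$ is normal with variance $\epsilon^2$ and mean $1-\epsilon k$ or $0.51-\epsilon k$, respectively, truncated to $[0,1]$. In the third group its density is proportional to $e^{-\epsilon kv}$.

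These densities are log-concave, so hazard rates increase in $v$. Within each group the hazard rate strictly increases in $k$, so $\phi_k^{-1}(0)$ strictly decreases. As $\epsilon\to0$, the monopoly prices in the three groups tend uniformly to $1$, $0.51$ and $0.5$. Hence $\phi_k^{-1}(0)$ is strictly decreasing on $K$ for small $\epsilon$. The test in Theorem \ref{th:simple}(2) also holds, with $r$ read as any revenue-maximizing price. Indeed $r(x,1)\le\phi_x^{-1}(0)$, so raising a lower price to $r(x,1)$ gains revenue on $(0,x]$ and loses none on $(x,1]$.

As $\epsilon\to0$, the revenue of the best posted price tends to
\[
\tfrac17\max\Big\{\max_{\rho\le0.51}\big(3\rho+4\rho(1-\rho)\big),\ \max_{\rho\le1}\big(2\rho+4\rho(1-\rho)\big)\Big\}=\tfrac{2.5296}{7}.
\]
Now offer the menu $\{(0,0,0),\ (2\epsilon,\frac34,\frac38),\ (1,1,0.62)\}$. With probability tending to one, the first group takes the last option, the second group takes the middle option, and the third group takes the last option exactly when $v>0.62$. Revenue tends to $(1.24+0.375+0.9424)/7=2.5574/7$. So no posted price is optimal for small $\epsilon$.
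\end{example}

\subsubsection{Several complements}

Let there be one primary good and $d$ complements. Now $K=(0,1]^d$, ordered coordinatewise, and utility is $v\min\{a_1/k_1,\dots,a_d/k_d,a_{d+1}\}-t$. Put $\tau(k,j):=\min\{j_1/k_1,\dots,j_d/k_d,1\}$. The assumptions on $g$, {\sc Condition A} and Definition \ref{def:simple} are otherwise unchanged.

\begin{prop}
Under {\sc Condition A}, a ratio-dependent posted price $\rho$ is optimal if and only if \eqref{eq:foc} holds for all bounded nondecreasing Borel $\xi$, with equality for $\xi=\rho$. In particular, some posted price is optimal if and only if conditioning on an upper set of ratios of positive probability never raises the monopoly price of the bundle.
\end{prop}

\begin{proof}
In any IC and IR mechanism, $T(k):=1-u(1,k)+u_0$ is nondecreasing, because a smaller $k$ makes every outcome weakly more valuable. As in Section \ref{sec:simple}, $\Pi\le W(T)$. If $\rho$ satisfies the stated condition, concavity gives
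\[
W(T)\le W(\rho)-\int_K\big(T(k)-\rho(k)\big)h(\rho(k),k)\,dk\le W(\rho).
\]

For necessity, define $\mu$, $\nu$ and $c$ as before, with $j\in[0,1]^d$. Identity \eqref{eq:rev} is unchanged. Kantorovich duality gives $\pi$, $u$ and $P$ with $P(0)=0$. As a supremum of continuous nondecreasing functions, $P$ is nondecreasing and lower semicontinuous. So every type has a best choice from the menu $\{(j,1,P(j))\}$, and this choice gives her utility $u$.

The inequality $c(\theta;j)\ge\tau(k,j)c(\theta;k)$ still holds, because $j\ge\tau(k,j)k$. Hence \eqref{eq:lip} holds, $u(1,k)=1-P(k)$, and the menu earns $\int(v-c)\,d\pi$. By \eqref{eq:simpleIC} and \eqref{eq:rev}, $\rho$ earns at most this amount, so an optimal $\rho$ earns exactly this amount. The necessity argument of Section \ref{sec:simple} now yields \eqref{eq:foc} without change.

For constant $\rho$, it is enough to test $\xi=\pm1$ and the indicators of upper sets.
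\end{proof}

\section{Concluding Remarks}

Under concave revenue, the two ways of misreporting the ratio can be treated one after the other. Pooling the prices of marginal units deals with understatement and gives formula \eqref{eq:P}. The least correction that makes the formula monotone deals with overstatement.

The results have two limits. First, when the monopoly price is not monotone, $\lambda^*$ is determined as the least solution of a one-dimensional problem, and we have no closed form for it in general. Second, we do not solve the problem without {\sc Condition A}. A solution there is likely to look quite different: in the related multi-unit model, price curves need not be optimal \citep{DHP}, and optimal menus can be arbitrarily large with only three demands \citep{DGSSW}. It also remains open to find the analogue of \eqref{eq:P} for several complements or several agents.

\begin{thebibliography}{99}

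\bibitem[Augias(2026)]{Augias} Augias, V. (2026): ``Ironing without concavity,'' arXiv:2612.15823.

\bibitem[Barlow et~al.(1972)]{BBBB} Barlow, R. E., D. J. Bartholomew, J. M. Bremner, and H. D. Brunk (1972): {\it Statistical Inference under Order Restrictions}, Wiley.

\bibitem[Daskalakis et~al.(2017)]{DDT} Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017): ``Strong duality for a multiple-good monopolist,'' {\it Econometrica}, 85, 735--767.

\bibitem[Devanur et~al.(2020a)]{DGSSW} Devanur, N. R., K. Goldner, R. R. Saxena, A. Schvartzman, and S. M. Weinberg (2020a): ``Optimal mechanism design for single-minded agents,'' {\it ACM Conference on Economics and Computation}; arXiv:2002.06329.

\bibitem[Devanur et~al.(2020b)]{DHP} Devanur, N. R., N. Haghpanah, and A. Psomas (2020b): ``Optimal multi-unit mechanisms with private demands,'' {\it Games and Economic Behavior}, 121, 482--505; arXiv:1704.05027.

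\bibitem[Fiat et~al.(2016)]{FGKK} Fiat, A., K. Goldner, A. R. Karlin, and E. Koutsoupias (2016): ``The FedEx problem,'' {\it ACM Conference on Economics and Computation}.

\bibitem[Haghpanah and Hartline(2021)]{HH} Haghpanah, N. and J. Hartline (2021): ``When is pure bundling optimal?'' {\it Review of Economic Studies}, 88, 1127--1156.

\bibitem[Malakhov and Vohra(2009)]{MV} Malakhov, A. and R. V. Vohra (2009): ``An optimal auction for capacity constrained bidders: a network perspective,'' {\it Economic Theory}, 39, 113--128.

\bibitem[Malik and Paramahamsa(2020)]{MP} Malik, K. and K. Paramahamsa (2020): ``Selling two complementary goods,'' arXiv:2011.05840.

\bibitem[Myerson(1981)]{Myerson} Myerson, R. B. (1981): ``Optimal auction design,'' {\it Mathematics of Operations Research}, 6, 58--73.

\bibitem[N\"oldeke and Samuelson(2007)]{NS} N\"oldeke, G. and L. Samuelson (2007): ``Optimal bunching without optimal control,'' {\it Journal of Economic Theory}, 134, 405--420.

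\bibitem[Toikka(2011)]{Toikka} Toikka, J. (2011): ``Ironing without control,'' {\it Journal of Economic Theory}, 146, 2510--2526.

\bibitem[Topkis(1978)]{Topkis} Topkis, D. M. (1978): ``Minimizing a submodular function on a lattice,'' {\it Operations Research}, 26, 305--321.

\bibitem[Villani(2009)]{Villani} Villani, C. (2009): {\it Optimal Transport: Old and New}, Springer.

\bibitem[Wilson(1993)]{Wilson} Wilson, R. (1993): {\it Nonlinear Pricing}, Oxford University Press.

\bibitem[Zhong(2026)]{Zhong} Zhong, W. (2026): ``Bundling complements,'' arXiv:2607.07982.

\end{thebibliography}

\appendix

\section{Appendix: Omitted Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:ic}.}

A type with $v=0$ cares only about the payment. So IC makes $u(0,k)$ a constant $u_0$, and IR gives $u_0\ge0$. For fixed $k$, the argument of \citet{Myerson} shows that $\hat f(\cdot,k)$ is nondecreasing and that $u(v,k)=u_0+\int_0^v\hat f(t,k)\,dt$. This gives (C1), the formula for $T_y$, and $\Pi=\iint h\hat f-u_0$. Since $\int_0^1h\,dv=0$, we have $\iint h\hat f=-\iint h\,(1-\hat f)$. The substitution $v=wk$ turns this into $L_0(y)$.

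Let $k<k'$. Type $(1,k)$ values every outcome at least as much as type $(1,k')$. So $u(1,k)\ge u(1,k')$, and $T_y$ is nondecreasing.

For $w\le1/k'$, type $(wk',k')$ values $(a_1,a_2)$ at $w\min\{a_1,k'a_2\}$. This is at least its value $w\min\{a_1,ka_2\}$ to type $(wk,k)$. Hence
\[
U_y(w,k')=u(wk',k')-u_0\ge u(wk,k)-u_0=U_y(w,k).
\]
For $w>1/k'$, the slope of $U_y(\cdot,k')$ is $k'$ and that of $U_y(\cdot,k)$ is at most $k$. So the inequality persists, and (C2) holds. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:relax}.}

We drop the subscript from $\Lambda_\lambda$, $s_\lambda$ and $q_\lambda$. Let $C$ bound $|h_\lambda|$.

\smallskip\noindent{\bf Step 1: properties of $\Lambda$ and $q$.} The function $\Lambda$ is continuous, nonnegative and nonincreasing in $w$. It vanishes at $x=1$. Since $h_\lambda(wk,k)\ge0$ for $wk\ge1$, it also vanishes when $wx\ge1$, and $\Lambda(w,x)\le C\min\{1,1/w\}$. Hence
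\[
D(\lambda)\le C\int_0^\infty\min\{1,1/w\}^2\,dw<\infty .
\]

By the definitions, $s(a)\le w$ if and only if $\Lambda(w,a)=0$. The set of such $a$ is closed in $(0,1)$ and grows with $w$. So $q$ is well defined, nondecreasing in both arguments, and right-continuous in $k$. It equals $k$ when $w\ge1/k$. Thus $q\in\Y$.

For $0<x\le k$, we have $q(w,k)<x$ if and only if $w<s(a)$ for all $a\in[x,k]$. By Fubini's theorem,
\[
T_q(k)=\int_0^k\inf_{x\le a\le k}s(a)\,dx=P_\lambda(k).
\]
Right-continuity of $P_\lambda$ follows from that of $q$ by dominated convergence.

\smallskip\noindent{\bf Step 2: $L_\lambda(y)\le D(\lambda)$ for $y\in\Y$.} Put $H(w,x):=\int_0^xh_\lambda(wk,k)\,dk$. Then
\[
H(w,k)-\Lambda(w,k)=\min_{b\ge k}H(w,b).
\]
The right side is $C$-Lipschitz and nondecreasing in $k$, and it is locally constant where $\Lambda>0$. So $\Lambda$ is $2C$-Lipschitz in $k$. Moreover $h_\lambda(wk,k)\ge\partial_k\Lambda(w,k)$ almost everywhere, with equality almost everywhere on $\{\Lambda>0\}$. Since $-\int_0^1k\,\partial_k\Lambda\,dk=\int_0^1\Lambda\,dk$,
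\begin{equation}\label{eq:step2}
L_\lambda(y)\le-\iint(k-y)\,\partial_k\Lambda\,dw\,dk=D(\lambda)+\iint y\,\partial_k\Lambda\,dw\,dk .
\end{equation}
These integrands are bounded in absolute value by the integrable function $2Ck\,\mathbf 1\{wk\le1\}$.

Set $\Lambda=0$ for $k>1$ and $y=0$ for $k\le0$. For $\epsilon>0$,
\[
\iint y(w,k)\,\frac{\Lambda(w,k+\epsilon)-\Lambda(w,k)}{\epsilon}\,dw\,dk
=\frac1\epsilon\iint\Lambda(w,k)\big(y(w,k-\epsilon)-y(w,k)\big)\,dw\,dk .
\]
For fixed $k$, the function $\Lambda(\cdot,k)$ is nonnegative, nonincreasing and eventually zero. It is therefore a nonnegative mixture of indicators of intervals $[0,w']$. Against each such indicator, $y(\cdot,k-\epsilon)-y(\cdot,k)$ has integral $U_y(w',k-\epsilon)-U_y(w',k)\le0$, by (C2). So the right side is nonpositive. Dominated convergence, with the same bound as above, gives $\iint y\,\partial_k\Lambda\le0$.

\smallskip\noindent{\bf Step 3: $L_\lambda(q)=D(\lambda)$.} We have $q=k$ on $\{\Lambda=0\}$, so \eqref{eq:step2} is an equality for $y=q$. Fix $w$. The derivative $\partial_k\Lambda$ vanishes almost everywhere on $\{k:\Lambda(w,k)=0\}$. On a component $(a,b)$ of $\{k\in(0,1):\Lambda(w,k)>0\}$ we have $q=a$. Therefore
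\[
\int_a^bq\,\partial_k\Lambda\,dk=a\big(\Lambda(w,b)-\Lambda(w,a)\big)=0,
\]
because $\Lambda(w,b)=0$, and either $a=0$ or $\Lambda(w,a)=0$. Hence $\iint q\,\partial_k\Lambda=0$.

\smallskip\noindent{\bf Step 4: uniqueness.} Let $y^1$ and $y^2$ be maximizers. For $0<x<k$, let $z^i(x,k)\in[0,1/k]$ be the length of the interval $\{w:y^i(w,k)<x\}$. It is nondecreasing in $x$. For $j\le k$,
\[
\int_0^jz^i(x,k)\,dx=\int_0^\infty\big(j-y^i(w,k)\big)^+dw=\max_{w\ge0}\big(wj-U_{y^i}(w,k)\big),
\]
which is nonincreasing in $k\ge j$ by (C2).

Let $z=(z^1+z^2)/2$, and let $y(w,k)$ be the length of $\{x\in(0,k):z(x,k)\le w\}$. Then $y$ satisfies (C1). It also satisfies (C2), because
\[
U_y(w,k)=\int_0^k\big(w-z(x,k)\big)^+dx=\max_{0\le j\le k}\Big(wj-\int_0^jz(x,k)\,dx\Big).
\]
By Fubini's theorem,
\[
L_\lambda(y)=-\int_0^1\!\!\int_0^k\!\!\int_0^{z(x,k)}h_\lambda(wk,k)\,dw\,dx\,dk,
\]
and the same formula holds for $y^i$ and $z^i$. By {\sc Condition A}, the innermost integral is strictly convex in $z\in[0,1/k]$. So $L_\lambda(y)>D(\lambda)$ unless $z^1=z^2$ almost everywhere. By Step 2 the latter must hold, and hence $y^1=y^2$ almost everywhere. \hfill$\blacksquare$

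\subsection{Proof of Lemma \ref{lem:unique}.}

Let $\lambda$ satisfy \eqref{eq:cs}. We show that it is determined by $P$. Put
\[
\sigma(k):=\sup_{0\le j<k}\frac{P(k)-P(j)}{k-j}.
\]
By Lemma \ref{lem:ot} and \eqref{eq:lip}, $0<\sigma(k)\le1/k$. We have $y_P(w,k)=k$ for $w>\sigma(k)$, and $y_P(w,k)<k$ for $w<\sigma(k)$. Also $q_\lambda(w,k)=k$ exactly when $w\ge s_\lambda(k)$. So \eqref{eq:cs} gives $s_\lambda=\sigma$ almost everywhere.

Let $O$ be the open set of points of $(0,1)$ near which $P$ is constant. Since $\lambda$ is continuous and nonnegative and $\int\lambda\,dP=0$, it vanishes outside $O$. Let $(\alpha,\beta)$ be a component of $O$, and let $\rho>0$ be the value of $P$ on it. On this interval,
\[
k\sigma(k)=\sup_{0\le j\le\alpha}\frac{\rho-P(j)}{1-j/k}
\]
is positive and nonincreasing. So $\sigma$ is strictly decreasing there.

Call $a\in(\alpha,\beta)$ {\it good} if $s_\lambda(a)=\sigma(a)$ and, for every rational $w\ge0$, the function $b\mapsto\int_0^bh_\lambda(wk,k)\,dk$ has derivative $h_\lambda(wa,a)$ at $a$. Almost every point is good. Fix a good point $a$ and a rational $w\ge0$.

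If $w>\sigma(a)$, then $\int_a^bh_\lambda(wk,k)\,dk\ge0$ for all $b>a$. Hence $h_\lambda(wa,a)\ge0$.

If $w<\sigma(a)$, take any good point $a'>a$. Since $s_\lambda(a')<s_\lambda(a)$, inequality \eqref{eq:split} gives some $b\in(a,a']$ with $m_\lambda(a,b)>w$. That is, $\int_a^bh_\lambda(wk,k)\,dk<0$. As $a'$ can be arbitrarily close to $a$, we get $h_\lambda(wa,a)\le0$.

By continuity in $w$, $h_\lambda(a\sigma(a),a)=0$ at every good point. Since $\lambda(\alpha)=0$,
\[
\lambda(x)=-\int_\alpha^xh(k\sigma(k),k)\,dk\qquad\text{for }x\in(\alpha,\beta).
\]
So $P$ determines $\lambda$. Every minimizer of $D$ satisfies \eqref{eq:cs}, and one exists by Lemma \ref{lem:ot}. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:iron}.}

For $v\in[0,1]$, let $\kappa(v)$ be the largest maximizer of $x\mapsto\int_0^xh(v,k)\,dk$ on $[0,1]$. Then $\kappa(v)<k$ if and only if there is an $a<k$ such that $v<r(a,b)$ for all $b\ge k$. So $v<\bar\rho(k)$ implies $\kappa(v)<k$, and $v>\bar\rho(k)$ implies $\kappa(v)\ge k$. Hence $\bar\rho(k)$ is the measure of $\{v:\kappa(v)<k\}$, which is nondecreasing and left-continuous in $k$.

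If $\rho$ is nondecreasing, then $\{k:\rho(k)<v\}$ is an initial interval of $K$. Therefore
\[
W(\rho)=\int_0^1\!\!\int_{\{k:\rho(k)<v\}}h(v,k)\,dk\,dv\le\int_0^1\!\!\int_0^{\kappa(v)}h(v,k)\,dk\,dv=W(\bar\rho).
\]
Uniqueness follows from strict concavity of $R(\cdot,k)$.

Extend $R(\cdot,k)$ to the real line with derivative $-h$. It is concave, continuously differentiable and negative outside $[0,1]$. Truncating a function to $[0,1]$ preserves monotonicity and does not lower $W$. So $\rho$ is a maximizer if and only if it maximizes $W$ over the convex cone of all bounded nondecreasing functions. The stated condition is the first-order condition of this concave problem. \hfill$\blacksquare$

\subsection{Proof of Example \ref{ex:closed}.}\label{app:ex}

The density is positive and nondecreasing in $v$, so $h(\cdot,k)$ is strictly increasing on $[0,1]$. We have $\frac54h=2v-1$ for $k\le\frac12$ and $v\le1$, and $\frac54h=2v-\frac32$ for $k>\frac12$ and $v\le\frac34$. Recall that $s_0(a)\le w$ if and only if $\int_a^bh(wk,k)\,dk\ge0$ for all $b>a$.

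For $a\ge\frac12$, this holds exactly when $wa\ge\frac34$. For $a<\frac12$, it requires $wa\ge\frac12$, and this is enough if $w\ge\frac32$. If $wa\ge\frac12$ and $w<\frac32$, the integrand is negative exactly on $(\frac12,\frac3{4w})$. So only $b=\frac3{4w}$ needs checking, and
\[
\frac{5w}4\int_a^{3/(4w)}h(wk,k)\,dk=\frac{4w-5}{16}-\Big(wa-\frac12\Big)^2 .
\]
This is nonnegative exactly when $w\ge\frac54$ and $a\le\chi(w)$. Hence
\[
s_0(a)=\begin{cases}
1/(2a) & 0<a\le\frac25,\\
\chi^{-1}(a) & \frac25\le a\le\frac12,\\
3/(4a) & \frac12\le a<1 .
\end{cases}
\]
The tariff follows from Theorem \ref{th:closed} and the identity $P_0(k)=\int_0^\infty(k-q_0(w,k))\,dw$. \hfill$\blacksquare$

\end{document}
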